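\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\layout}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Equidissections of Algebraic Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
An equidissection of a polygon is a partition into finitely many triangles of equal area. Polygons with rational vertices have equidissections, while almost all polygons with four or more sides have none. For polygons with algebraic vertices the question has been open even for trapezoids, where constructions were known only under restrictions on the degree and on the Galois conjugates of the coordinates. We show that every simple polygon with algebraic vertices has an equidissection. In particular, a trapezoid whose parallel sides have lengths $1$ and $a$ has an equidissection if and only if $a$ is algebraic. We also determine the number fields over which such a trapezoid can be equidissected. The proof realizes one combinatorial layout, with one assignment of areas, in all Galois conjugates of a quadrilateral at once.
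\end{abstract}

\section{Introduction}

{\bf Motivation.} Monsky~\cite{Mon70} proved in 1970 that a square cannot be cut into an odd number of triangles of equal area. A partition of a polygon into finitely many triangles of equal area is now called an \emph{equidissection}, and the possible numbers of triangles have been studied for many shapes~\cite{HS,KS,SS}. A more basic question is whether a given polygon has any equidissection. If its vertices are rational it does: triangulate it, and cut each triangle into slices whose area is a common divisor of all the triangle areas. At the other extreme, almost all polygons with four or more sides have none~\cite{KS}.

The standard test case is the trapezoid $T(a)$ with vertices $(0,0)$, $(1,0)$, $(a,1)$, $(0,1)$, where $a>0$. If $a$ is transcendental, then $T(a)$ has no equidissection~\cite{HS,KS}. The case of an irrational algebraic $a$ was left open in~\cite{KS,SS}. The strongest result that we know is due to Jepsen and Monsky~\cite{JM}. They construct equidissections when $a$ has degree two or three and is \emph{stable}, meaning that all its conjugates have positive real part. Stability is exactly the condition under which a square can be tiled by rectangles of aspect ratio $a$~\cite{FR,LS}, and it has been conjectured to decide the existence of equidissections as well (see~\cite{JM}). As far as we know, neither direction of this conjecture has been settled, and it has not been known whether $T(\sqrt2)$ has an equidissection.

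\smallskip\noindent
{\bf Results.} We prove that every simple polygon with algebraic vertices has an equidissection (Theorem~\ref{thm:polygon}). Hence $T(a)$ has an equidissection if and only if $a$ is algebraic. Stability is therefore sufficient in every degree, but it is not necessary.

The conjugates of $a$ do control where the vertices can lie. We show that $T(a)$ has an equidissection with coordinates in a real number field $L\ni a$ if and only if every \emph{real} embedding of $L$ sends $a$ to a positive number (Theorem~\ref{thm:trapezoid}). For instance, $T(\sqrt2)$ has an equidissection over $\Q(\sqrt[4]2)$ and none over $\Q(\sqrt2)$. These results are proved in Section~\ref{sec:finding}.

Our approach has a parallel in the work of Eppstein, Mumford, Speckmann, and Verbeek~\cite{EMSV} on area-universal rectangular layouts. They fix the combinatorial structure of a layout, treat the areas of its regions as coordinates, and reach a prescribed realization by continuation along a path. They keep the frame fixed and move the areas. We keep the areas fixed and move the frame, through complex quadrilaterals, until it reaches a Galois conjugate of the given one. Conjugates enter because a field embedding does not change a rational area. Abrams and Kenyon~\cite{AK} used this fact to show that rectangle tilings with rational areas have totally real coordinates, and Abrams and Pommersheim~\cite{AP} studied dissections with complex vertices.

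In Section~\ref{sec:ladder} we dissect quadrilaterals whose conjugates are all close to real convex quadrilaterals of suitably different shapes. This takes only linear algebra. In Section~\ref{sec:filling} we carry out the continuation, and show that a generic complex quadrilateral is spanned by an area-preserving image of a square. Here we borrow the method of approximation by shears from Anders\'en and Lempert~\cite{And,AL} and Forstneri\v c and Rosay~\cite{FoRo}; the closest earlier statement is Forstneri\v c's theorem on closed analytic curves~\cite{For}. In Section~\ref{sec:layout} we use these maps to realize a single layout in all conjugates, so that each of its cells can be dissected as in Section~\ref{sec:ladder}.

\section{Preliminaries}\label{sec:prelim}

The \emph{area} of a closed piecewise smooth curve in $\C^2$ is the complex number $\oint x\,dy$. For a real simple polygon traversed counterclockwise this is the usual area. For a triangle it is $[PP'P'']=\frac12\det(P'-P,P''-P)$. An affine map multiplies all areas by its determinant, and a closed curve contained in a complex line has area zero.

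A \emph{chain} is a formal sum of directed segments, modulo the relations $PP'+P'P''=PP''$ for collinear points $P,P',P''$. We write $\partial\Pi$ for the chain formed by the sides of a polygon $\Pi$.

\begin{obs}\label{obs:chain}
Let $\Pi$ be a real simple polygon and let $T_1,\dots,T_k$ be real triangles, all counterclockwise. The triangles dissect $\Pi$ if and only if $\partial\Pi=\sum_i\partial T_i$.
\end{obs}
\begin{proof}
Given a dissection, cut every side at all the vertices on it; the inner pieces cancel in pairs. Conversely, winding numbers around a generic point are additive and respect the relations. So the identity implies that almost every point of $\Pi$ lies in exactly one triangle, and almost every other point lies in none.
\end{proof}

Throughout, $L\subset\R$ is a number field. Let $\Sigma$ consist of all real embeddings of $L$ and one embedding from each conjugate pair of non-real ones. We put $L_\sigma=\R$ or $L_\sigma=\C$ accordingly. Then $L\otimes\R=\prod_{\sigma\in\Sigma}L_\sigma$, and $L$ is dense in this product; this is \emph{weak approximation}. A polygon is \emph{over $L$} if its vertices lie in $L^2$. Applying $\sigma\in\Sigma$ to the coordinates gives a \emph{conjugate} polygon in $L_\sigma^2$. Conjugation preserves collinearity, identities between chains, and rational areas.

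We call a polygon over $L$ \emph{tileable} if its boundary is a sum of boundaries of triangles over $L$ with positive rational areas. By Observation~\ref{obs:chain} and the slicing described in the introduction, a tileable counterclockwise simple polygon has an equidissection over $L$.

A \emph{quadrilateral} is any cyclic sequence $ABCD$ of four points of $\C^2$. It is \emph{generic} if no three vertices are collinear and no two sides are parallel. If its area $S$ is not zero, it has the affine invariants
\[
u=[ABC]/S,\qquad \xi=[ABD]/S .
\]

\section{Nearly real is enough}\label{sec:ladder}

We first dissect a quadrilateral $ABCD$ by joining $A$ and $C$ to the vertices of a path from $B$ to $D$ (Figure~\ref{fig}, left). Each vertex of the path is determined by the previous one and two areas, as in Kleist's treatment of accordion graphs~\cite{Kle}. The condition that the path ends at $D$ turns out to be linear in half of the parameters.

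\begin{figure}[t]
\centering
\begin{tikzpicture}
\coordinate (A) at (0,0); \coordinate (C) at (4,0);
\coordinate (B0) at (1.5,-1.5); \coordinate (B1) at (2.1,-0.7);
\coordinate (B2) at (1.7,0.5); \coordinate (B3) at (2.3,1.4);
\foreach \i in {0,1,2,3} \draw (A)--(B\i)--(C);
\draw[very thick] (B0)--(B1)--(B2)--(B3);
\node[left] at (A) {$A$}; \node[right] at (C) {$C$};
\node[below] at (B0) {$B=B_0$}; \node[above] at (B3) {$D=B_n$};
\begin{scope}[shift={(6.5,-1.5)}]
\draw (0,0) rectangle (3,3); \draw (0,0)--(3,3);
\foreach \p in {(1,0),(3,1),(2,2)} {\draw[very thick] (2,1)--\p;}
\foreach \p in {(0,1),(1,3),(2,2)} {\draw[very thick] (1,2)--\p;}
\end{scope}
\end{tikzpicture}
\caption{The dissection of Lemma~\ref{lem:ladder} (left), and one square of the layout $\layout_N$ with its six cells (right).}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:ladder}
Let $ABCD$ be a quadrilateral over $L$ with positive rational area $S$. Suppose that there are rational numbers $0=r_0<\dots<r_n=1$, all different from $u$, and rational numbers $\lambda_1,\dots,\lambda_n\in(0,1)$ such that
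\begin{equation}\label{eq:ladder}
\sum_{i=1}^n\lambda_i\Big(\frac1{u-r_i}-\frac1{u-r_{i-1}}\Big)=\frac{\xi}{u(u-1)} .
\end{equation}
Then $ABCD$ is tileable.
\end{lemma}
\begin{proof}
Use affine coordinates $(X,Y)$ over $L$ with $Y(P)=[APC]/S$, $X(A)=0$, and $X(C)=1$. For points $P=(x,y)$ and $P'=(x',y')$ with $y,y'\ne0$ we have
\begin{equation}\label{eq:area}
[APP']=S\,yy'\,(x'/y'-x/y).
\end{equation}
Put $y_i=u-r_i$, so that $y_0=Y(B)$ and $y_n=Y(D)$. Put $x_0=X(B)$, and define $B_i=(x_i,y_i)$ by
\[
x_i/y_i=x_{i-1}/y_{i-1}+\lambda_i(1/y_i-1/y_{i-1}).
\]
By~\eqref{eq:area} we have $X(D)/y_n-x_0/y_0=\xi/(u(u-1))$, so \eqref{eq:ladder} says that $B_n=D$. Again by~\eqref{eq:area}, $[AB_{i-1}B_i]=S\lambda_i(r_i-r_{i-1})$. The quadrilateral $AB_{i-1}CB_i$ has area $S(r_i-r_{i-1})$, so $[B_{i-1}CB_i]=S(1-\lambda_i)(r_i-r_{i-1})$. These $2n$ areas are positive and rational, and the sum of the boundaries of the triangles telescopes to $\partial(ABCD)$.
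\end{proof}

Equation~\eqref{eq:ladder} is a system of $[L:\Q]$ linear equations over $\Q$, and the difficulty is to keep the $\lambda_i$ between $0$ and $1$. If a conjugate of $u$ is close to the interval $(0,1)$, we can place some $r_i$ close to it. A small change of the corresponding $\lambda_i$ then has a large effect on this conjugate of the sum and little effect on the others.

\begin{theorem}\label{thm:nearly}
Let $\rho_\sigma\in(0,1)$, for $\sigma\in\Sigma$, be distinct. There is an $\varepsilon>0$ such that a quadrilateral over $L$ with positive rational area is tileable whenever, for all $\sigma\in\Sigma$,
\begin{equation}\label{eq:near}
|\sigma(u)-\rho_\sigma|<\varepsilon,\qquad |\sigma(\xi)|<2,\qquad\text{and}\qquad \sigma(u)\notin\R\ \text{ if }L_\sigma=\C .
\end{equation}
\end{theorem}
\begin{proof}
Let $2d$ be the smallest distance between two of the numbers $0$, $1$, $\rho_\sigma$, and assume $\varepsilon<d/3$. Put $\eta=(\xi-\frac12)/(u(u-1))$. Then $|\sigma(\eta)|\le M$ for all $\sigma$, where $M$ depends only on $d$. Write $f_\sigma(r)=1/(\sigma(u)-r)$.

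For each $\sigma$ we choose rational numbers $r^-<r^0<r^+$, different from $\sigma(u)$ and within $2\varepsilon$ of $\rho_\sigma$, such that for all $a\in L_\sigma$
\begin{equation}\label{eq:var}
\big|\re\big(a(f_\sigma(r^0)-f_\sigma(r^-))\big)\big|+\big|\re\big(a(f_\sigma(r^+)-f_\sigma(r^0))\big)\big|\ \ge\ \frac{|a|}{2\varepsilon}.
\end{equation}
If $\sigma$ is real, take three numbers within $\varepsilon$ of $\sigma(u)$ with $r^-<\sigma(u)<r^0$. Otherwise $\sigma(u)=p+iq$ with $0<|q|<\varepsilon$. At the points $p-|q|$, $p$, $p+|q|$, the two increments of $f_\sigma$ are orthogonal and have modulus $1/(\sqrt2|q|)$. So the left side of~\eqref{eq:var} is at least $|a|/(\sqrt2\varepsilon)$ there, and rational numbers close to these points will do.

Let $r_0<\dots<r_n$ be all the chosen numbers together with $0$ and $1$, and let $v_i=1/(u-r_i)-1/(u-r_{i-1})\in L$. Consider the zonotope
\[
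Z=\Big\{\sum_i\mu_iv_i\ :\ |\mu_i|\le\tfrac12\Big\}\subset L\otimes\R .
\]
Every nonzero linear functional on $L\otimes\R$ is a positive multiple of some $\ell(z)=\re\sum_\sigma a_\sigma z_\sigma$ with $\max|a_\sigma|=1$. Let the maximum be attained at $\sigma$. For $\tau\ne\sigma$ we have $|f_\tau|\le1/d$ at the three points chosen for $\sigma$. Hence, by~\eqref{eq:var},
\[
\max_Z\ell=\tfrac12\sum_i|\ell(v_i)|\ \ge\ \tfrac12\Big(\frac1{2\varepsilon}-\frac{4|\Sigma|}{d}\Big).
\]
If $\varepsilon$ is small enough in terms of $d$ and $|\Sigma|$, this exceeds $|\Sigma|M\ge\ell(\eta)$. So $\eta$ is an interior point of $Z$, and $\eta=\sum\mu_iv_i$ for some real $\mu_i$ with $|\mu_i|<\frac12$. The solutions of this equation form an affine space defined over $\Q$, so we may take the $\mu_i$ rational. Since $\sum v_i=1/(u(u-1))$, the numbers $\lambda_i=\frac12+\mu_i$ satisfy~\eqref{eq:ladder}.
\end{proof}

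\section{Filling complex quadrilaterals}\label{sec:filling}

A \emph{filling} of a quadrilateral of area $1$ is a smooth map $\Phi\colon[0,1]^2\to\C^2$ with $\det D\Phi=1$ that sends the four sides of the square, in counterclockwise order, into the four complex lines spanned by the sides of the quadrilateral. By Stokes' theorem, a filling preserves the areas of closed curves. It need not be injective.

\begin{lemma}\label{lem:real}
A real strictly convex quadrilateral of area $1$ has a filling that is a diffeomorphism onto it.
\end{lemma}
\begin{proof}
The bilinear map $\beta$ from the square onto the quadrilateral is a diffeomorphism with a positive Jacobian $w$. The triangular (Knothe) map
\[
\kappa(x,s)=\Big(\int_0^x\!\!\int_0^1w(x',s')\,ds'\,dx',\ \ \int_0^sw(x,s')\,ds'\Big/\!\int_0^1w(x,s')\,ds'\Big)
\]
is a diffeomorphism of the square that preserves each side and has Jacobian $w$. Take $\beta\circ\kappa^{-1}$.
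\end{proof}

A real quadrilateral that crosses itself has no real filling, since it winds negatively around some points. We show that it has a complex one. For the rest of this section, fix a real generic strictly convex quadrilateral $Q$ and an arbitrary generic quadrilateral $Q'$, both of area $1$. Our approach is, first, to move $\partial Q$ into the sides of $Q'$ by an area-preserving flow defined near $\partial Q$; second, to approximate this flow by maps defined on all of $\C^2$; and third, to glue the flow to its approximation.

We use two standard facts~\cite{Hor}. A compact set $\Gamma\subset\C^n$ is \emph{polynomially convex} if for each $z\notin\Gamma$ some polynomial $f$ has $|f(z)|>\max_\Gamma|f|$. Such a set has arbitrarily small Stein neighborhoods $W$ on which every holomorphic function is a locally uniform limit of polynomials (Oka--Weil). If $F$ is holomorphic on $W$, and holomorphic functions $h_\alpha$ on an open cover of $W$ agree modulo $F$ on the overlaps, then some holomorphic $h$ on $W$ agrees with every $h_\alpha$ modulo $F$ (Cartan's Theorem~B).

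\subsection{Moving the boundary}

We index vertices and sides modulo four. For a quadrilateral $Q_t$ with vertices $P_j(t)$, let $\Lambda_j(t)$ be the line through $P_{j-1}(t)$ and $P_j(t)$. It is the zero set of $\ell_j(t,z)=\det(P_j-P_{j-1},z-P_{j-1})$.

\begin{lemma}\label{lem:arcs}
There are generic quadrilaterals $Q_t$ of area $1$, holomorphic in $t$ near $[0,1]$, with $Q_0=Q$ and $Q_1=Q'$, and maps $\gamma_j(t,r)\in\Lambda_j(t)$, holomorphic near $[0,1]^2$, with the following properties for all $t\in[0,1]$.
\begin{enumerate}\itemsep0pt
\item On $[0,1]$, $\gamma_j(t,\cdot)$ is a regular injective arc from $P_{j-1}(t)$ to $P_j(t)$ that avoids $\Lambda_{j+2}(t)$.
\item The arcs $\gamma_j(0,\cdot)$ are the sides of $Q$.
\item The number $\det\big(\partial_r\gamma_j(t,1),\,\partial_r\gamma_{j+1}(t,0)\big)$ does not depend on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For all but finitely many $\tau\in\C$, the quadrilateral $(1-\tau)Q+\tau Q'$ is generic and has nonzero area. For a suitable real $k$, the path $\tau=t+ikt(1-t)$ avoids the exceptions. Dividing all $x$-coordinates by the area gives $Q_t$.

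Fix $j$, and identify $\Lambda_j(t)$ with $\C$ so that $P_{j-1}=0$ and $P_j=1$. The line $\Lambda_{j+2}(t)$ meets it in a point $e(t)\ne0,1$, and $e(0)\notin[0,1]$ by convexity. Let $D(t)=\det(P_j-P_{j-1},P_{j+1}-P_j)$ and $b(t)=D(0)/D(t)$. We need arcs $g(t,\cdot)$ from $0$ to $1$ that avoid $e(t)$ and satisfy
\[
g(0,r)=r,\qquad \partial_rg(t,0)=1,\qquad \partial_rg(t,1)=b(t).
\]
Choose a smooth, compactly supported, time-dependent vector field on $\C$ that vanishes near $0$, equals $(b'/b)(\zeta-1)$ for $\zeta$ near $1$, and equals $e'(t)$ at $e(t)$. Its flow, restricted to $[0,1]$, is a smooth solution $g$. We can write
\[
g(t,r)=r+(b(t)-1)r^2(r-1)+t\,r^2(1-r)^2p(t,r)
\]
with $p$ smooth. Replacing $p$ by a polynomial that is close to it in $C^1$ preserves all the requirements.
\end{proof}

Let $\Gamma\subset\C^3$ be the set of all points $(t,\gamma_j(t,r))$ with $t,r\in[0,1]$.

\begin{lemma}\label{lem:convex}
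The set $\Gamma$ is polynomially convex.
\end{lemma}
\begin{proof}
Fix $t_0\in[0,1]$ and a point $z$ on none of the four arcs at time $t_0$. We first find a polynomial $f$ on $\C^2$ that is larger in modulus at $z$ than on the arcs. If $z$ is on none of the lines, take $f=\ell_1\ell_2\ell_3\ell_4$. If $z$ lies only on $\Lambda_1$, say, take $f=\ell_2\ell_3\ell_4\,g(\ell_2)$, where the polynomial $g$ is $1$ at $\ell_2(z)$ and very small on the image of the first arc under $\ell_2$. It exists by Runge's theorem, as an arc does not separate the plane. If $z$ lies on two opposite lines, say $\Lambda_1$ and $\Lambda_3$, take $f=\ell_2\ell_4\,g_1(\ell_3)g_3(\ell_1)$, where $g_1(0)=g_3(0)=1$ and $g_1$, $g_3$ are very small on the images of the first and the third arc.

The same $f$ works for all $t$ near $t_0$. So $(1-(t-t_0)^2)^mf$ separates $(t_0,z)$ from $\Gamma$ for large $m$. Points with $t_0\notin[0,1]$ are separated by a polynomial in $t$.
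\end{proof}

For a holomorphic function $h(t,x,y)$ let $V_h=(\partial_yh,-\partial_xh)$ be its Hamiltonian vector field. Its flow $\varphi_t$ changes the form $x\,dy$ by an exact form. Hence $\varphi_t$ has Jacobian $1$ and preserves the area of every closed curve in its domain.

\begin{lemma}\label{lem:hamiltonian}
There is a function $h$, holomorphic near $\Gamma$, whose flow takes $\gamma_j(0,r)$ to $\gamma_j(t,r)$ for all $j$ and all $t,r\in[0,1]$.
\end{lemma}
\begin{proof}
Near $\Gamma$, the surface $Y_j=\{\ell_j=0\}\subset\C^3$ is parametrized biholomorphically by $(t,r)$, and only consecutive surfaces meet. Put $V=\partial_t\gamma_j$ on $Y_j$; the two definitions agree at each corner. We need $V_h=V$ on the surfaces, that is, $d_zh=\det(V,\cdot)$ there.

We first define the values of $h$ on the surfaces. Start with $h=0$ at $P_0(t)$, and integrate $\det(\partial_t\gamma_j,\partial_r\gamma_j)\,dr$ along the four arcs in turn. We return with the value $0$, because the total integral is the derivative of the area of $Q_t$.

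Near a point of a single surface, these values and the prescribed transversal derivative extend to a holomorphic function. Near the corner $P_j(t)$, put $e_1=\partial_r\gamma_j(t,1)$ and $e_2=\partial_r\gamma_{j+1}(t,0)$, and write $z=P_j+ae_1+be_2$. Suppressing $t$, we have prescribed
\[
f_1(a)=h(a,0),\quad f_2(b)=h(0,b),\quad k_1(a)=\partial_bh(a,0),\quad k_2(b)=\partial_ah(0,b).
\]
By construction $f_1(0)=f_2(0)$, $k_1(0)=f_2'(0)$, and $k_2(0)=f_1'(0)$. Moreover
\[
k_1'(0)-k_2'(0)=\det(\partial_te_1,e_2)-\det(\partial_te_2,e_1)=\partial_t\det(e_1,e_2)=0
\]
by property~3 of Lemma~\ref{lem:arcs}. So
\[
f_1(a)+bk_1(a)+f_2(b)+ak_2(b)-f_1(0)-af_1'(0)-bf_2'(0)-ab\,k_1'(0)
\]
is a local solution. Any two local solutions agree modulo $(\ell_1\ell_2\ell_3\ell_4)^2$. By Lemma~\ref{lem:convex} and Theorem~B, there is a global solution on a neighborhood of $\Gamma$.
\end{proof}

\subsection{Approximating by shears}

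The time-one map $\varphi$ of this flow is holomorphic and injective near $\partial Q$, and it sends the sides of $Q$ into the lines of $Q'$. It may not extend over $Q$, because the trajectories of inner points may leave the domain of $h$.

\begin{lemma}\label{lem:shears}
On some neighborhood $U$ of $\partial Q$ in $\C^2$, the map $\varphi$ is a uniform limit of polynomial maps $\Psi\colon\C^2\to\C^2$ with Jacobian $1$.
\end{lemma}
\begin{proof}
Take a neighborhood $W$ of $\Gamma$ on which $h$ is a locally uniform limit of polynomials. Choose a bounded $U$ so small that the trajectories starting in $U$ stay in a compact subset of $W$. By continuous dependence on the vector field, $\varphi$ is a uniform limit on $U$ of time-one maps of polynomial Hamiltonians. It suffices to approximate these.

A polynomial Hamiltonian is a finite sum of terms $c(t)(x+my)^k$, since the powers $(x+my)^k$ with $m=0,\dots,k$ span the forms of degree $k$. With $t$ frozen, the flow of one term keeps $x+my$ constant. It is therefore a shear, which is a polynomial map with Jacobian $1$. Divide $[0,1]$ into $n$ steps, and in each step apply the shears of all terms in turn, each for time $1/n$. On bounded sets, one such step differs from the true flow by $O(1/n^2)$. So the compositions converge uniformly on $U$ as $n\to\infty$.
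\end{proof}

\subsection{Gluing}

We now use $\Psi$ in the middle of $Q$ and $\varphi$ near its boundary. To pass from one to the other without changing the Jacobian, we cut off a generating function.

\begin{theorem}\label{thm:filling}
Every generic quadrilateral $Q'$ of area $1$ has a filling.
\end{theorem}
\begin{proof}
Choose a real-analytic Jordan curve $c$ inside $Q$ such that the closed region between $c$ and $\partial Q$ lies in $U$. A level curve of $\ell_1\ell_2\ell_3\ell_4$ at $t=0$ will do. Near $c$ choose real-analytic coordinates $(I,\theta)$, with $\theta\in\R/\mathbb Z$, such that $c=\{I=0\}$, $I$ increases outward, and $dx\wedge dy=dI\wedge d\theta$. They are obtained from any analytic tubular coordinates by integrating the Jacobian in the normal direction. For some $\delta>0$ they extend to holomorphic coordinates on a set $\{|I|,|\im\theta|<4\delta\}$ that is relatively compact in $U$.

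Take $\Psi$ from Lemma~\ref{lem:shears} very close to $\varphi$, and write $\Theta=\varphi^{-1}\circ\Psi$ as $(I,\theta)\mapsto(I',\theta')$. This map is close to the identity, so we may regard $I'$ and $\theta$ as holomorphic functions of $(I,\theta')$ for $|I|,|\im\theta'|<3\delta$. The form
\[
\alpha=(I'-I)\,d\theta'+(\theta-\theta')\,dI
\]
is small, and it is closed because $\Theta$ has Jacobian $1$. Its period is the change, under $\Theta$, of the integral of $I\,d\theta$ over a loop in $\{I=0\}$ homotopic to $c$. Since $I\,d\theta-x\,dy$ is closed and $\Theta$ is close to the identity, this equals the change of the area of the loop. It is zero, as both $\varphi$ and $\Psi$ preserve areas. Hence $\alpha=dF$ for a small holomorphic function $F(I,\theta')$.

Fix a smooth function $\chi$ on $[-\delta,\delta]$ that is $1$ near $-\delta$ and $0$ near $\delta$, and put $G=\chi(I)F$. For real $(I,\theta)$ with $|I|\le\delta$, define complex numbers $\theta'$ and $I'$ by
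\[
\theta=\theta'+\partial_IG(I,\theta'),\qquad I'=I+\partial_{\theta'}G(I,\theta').
\]
If $\Psi$ is close enough to $\varphi$, the first equation has a unique solution $\theta'$ near $\theta$, which is smooth in $(I,\theta)$. This defines a map $\widetilde\Theta$ on the real annulus $|I|\le\delta$. It equals $\Theta$ near the inner boundary and the identity near the outer boundary. As $G$ is holomorphic in $\theta'$,
\[
dI'\wedge d\theta'=(1+\partial_I\partial_{\theta'}G)\,dI\wedge d\theta'=dI\wedge d\theta .
\]
So the map that equals $\Psi$ inside the annulus, $\varphi\circ\widetilde\Theta$ on it, and $\varphi$ outside it is smooth on $Q$ and has Jacobian $1$. It sends the sides of $Q$ into the lines of $Q'$. Composing it with the filling of $Q$ from Lemma~\ref{lem:real} gives a filling of $Q'$.
\end{proof}

\section{One layout for all conjugates}\label{sec:layout}

Cut the unit square into $N^2$ equal squares, and cut each of these along its rising diagonal. Direct horizontal edges to the right, vertical edges upward, and diagonals downward. Then every triangle is bounded by a directed cycle. Put an \emph{edge point} on each edge and a \emph{center} in each triangle, and join each center to its three edge points. The resulting layout $\layout_N$ has $6N^2$ quadrilateral \emph{cells} (Figure~\ref{fig}, right).

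A \emph{realization} of $\layout_N$ in a generic quadrilateral $Q'$ of area $1$ places all these points in $\C^2$. The corners must go to the corners of $Q'$, the other boundary points must go to the corresponding lines, and every cell must have area $1/(6N^2)$. The boundaries of the cells then sum to $\partial Q'$. A realization is \emph{regular} if, for every triangle, neither its three vertices nor its three edge points are collinear.

We write $p_v$ for the position of a grid vertex $v$. For each directed edge $e=vw$, fix an adjacent triangle $vwo$, and write the edge point as
\[
m_e=p_v+s_e(p_w-p_v)+f_e(p_o-p_v).
\]
On boundary edges $f_e=0$. The vertices and edge points of a triangle form a hexagon. Its area is the area of the triangle plus one term $\pm f_e[p_vp_wp_o]$ for each of its edges.

\begin{lemma}\label{lem:parameters}
The regular realizations of $\layout_N$ in $Q'$ are parametrized by a nonempty Zariski-open subset of an affine space, provided that one exists. The parametrization is given by rational functions with rational coefficients in the parameters and the coordinates of $Q'$.
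\end{lemma}
\begin{proof}
Fix a spanning tree of the dual graph of the triangles. As parameters take the coordinates of the inner grid vertices, the positions of the other non-corner grid vertices along their lines, all $s_e$, and the $f_e$ of the inner edges that are not dual to tree edges.

Every hexagon must have area $1/(2N^2)$. Working from the leaves to the root, these conditions determine the remaining $f_e$ one at a time, each by a linear equation with coefficient $\pm[p_vp_wp_o]\ne0$. The condition at the root then holds because the total area is $1$. The area of a cell is an affine function of its center, with linear part determined by the difference of its two edge points. As the three edge points of a triangle are not collinear, exactly one center gives two of the cells the right area. The third cell then has it too.
\end{proof}

Next we turn a filling into a realization. Consider first the model in which each edge point divides its directed edge in the ratio $\rho:(1-\rho)$ and each center is a centroid. All cells have equal areas. The diagonal of a cell from the grid vertex to the center divides its area in the ratio $\rho:(1-\rho)$. We label each cell $ABCD$ counterclockwise so that $AC$ is this diagonal and $u=\rho$. Then $\xi$ is $3\rho(1-\rho)$ or $1-3\rho(1-\rho)$, and in either case $0<\xi<1$.

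\begin{lemma}\label{lem:realize}
Let $\Phi$ be a filling of $Q'$, and let $\rho\in[\frac14,\frac34]$. For all large $N$ there is a regular realization of $\layout_N$ in $Q'$ in which $u$ and $\xi$ differ from their values in the model by $O(1/N)$, for every cell. The bounds depend only on $\Phi$. If $\Phi$ is real, so is the realization.
\end{lemma}
\begin{proof}
Put $p_v=\Phi(v)$ and $s_e=\rho$. Choose $f_e$ so that $x\,dy$ has the same integral along the broken line $p_vm_ep_w$ as along the curve $\Phi(e)$. On a boundary edge this gives $f_e=0$, because $\Phi(e)$ lies in a line. Each hexagon now has the same area as the image under $\Phi$ of the boundary of its triangle, namely $1/(2N^2)$. We choose the centers as in Lemma~\ref{lem:parameters}.

It remains to see that these choices are possible and close to the model. The matrix $D\Phi$ is bounded and has determinant $1$, so its inverse is bounded. Fix a triangle, compose $\Phi$ with the inverse of its affine approximation at a vertex of the triangle, and magnify by the factor $N$. On the triangle and its neighbors, the resulting map differs from the identity by $O(1/N)$ in $C^1$. Our construction commutes with affine maps. In these coordinates the grid triangles have areas $\frac12+O(1/N)$, and each curve $\Phi(e)$ encloses area $O(1/N)$ with its chord. So $f_e$ is well defined and is $O(1/N)$. The edge points are then within $O(1/N)$ of the model, where they span at least a quarter of the area of their triangle. Hence they are not collinear, and the center is within $O(1/N)$ of the centroid.
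\end{proof}

The parameter $\rho$ does not affect the areas. We can therefore give it a different value in each conjugate, as Theorem~\ref{thm:nearly} requires.

\begin{theorem}\label{thm:generic}
Let $Q$ be a generic quadrilateral over $L$ of area $1$, all of whose real conjugates are strictly convex. Then $Q$ is tileable.
\end{theorem}
\begin{proof}
Every conjugate $\sigma(Q)$ is generic and has area $1$. It has a filling by Theorem~\ref{thm:filling}, and a real filling by Lemma~\ref{lem:real} if $\sigma$ is real. Choose distinct numbers $\rho_\sigma\in[\frac14,\frac34]$, and take $\varepsilon$ from Theorem~\ref{thm:nearly}. Fix a large $N$. For every $\sigma$, Lemma~\ref{lem:realize} gives a regular realization of $\layout_N$ in $\sigma(Q)$, with coordinates in $L_\sigma$, in which all cells satisfy $|u-\rho_\sigma|<\varepsilon$ and $|\xi|<2$. These conditions hold on a nonempty open set $O_\sigma\subset L_\sigma^k$ of the parameters of Lemma~\ref{lem:parameters}, where $k$ is the number of parameters.

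Suppose that $L_\sigma=\C$. The invariant $u$ of a cell is a rational function of the parameters. It is not constant, as we see by applying Lemma~\ref{lem:realize} with $\rho=\frac14$ and with $\rho=\frac34$. So it is non-real on a dense open subset of $O_\sigma$. We shrink $O_\sigma$ so that this holds for all cells.

By weak approximation, there is a parameter vector in $L^k$ whose image under each $\sigma$ lies in $O_\sigma$. It defines a realization of $\layout_N$ in $Q$ over $L$. The conjugate of this realization under $\sigma$ is the realization in $\sigma(Q)$ with the conjugate parameters. Hence every cell satisfies~\eqref{eq:near}, and is tileable by Theorem~\ref{thm:nearly}. The boundaries of the cells sum to $\partial Q$.
\end{proof}

\section{Finding equidissections}\label{sec:finding}

Dividing all $x$-coordinates of a polygon by its area does not affect its field, its equidissections, or the convexity of its real conjugates. We may therefore normalize areas to $1$. We first remove the assumption that the quadrilateral is generic.

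\begin{lemma}\label{lem:quad}
Let $Q$ be a quadrilateral over $L$, all of whose real conjugates are strictly convex. Then $Q$ has an equidissection over $L$.
\end{lemma}
\begin{proof}
Let $Q=ABCD$ have area $1$. Cut off a triangle $ABB'$ of small rational area, with $B'$ on the side $BC$. Then cut off a triangle $B'CC'$ of small rational area, with $C'$ on the side $CD$. The points $B'$ and $C'$ lie in $L^2$. For suitable small areas, $AB'C'D$ has no parallel sides and all its real conjugates are still strictly convex. Its area is rational, so after normalizing we see from Theorem~\ref{thm:generic} that it is tileable. Hence $Q$ is tileable.
\end{proof}

For a general polygon, we cut it into triangles and convex quadrilaterals of rational area. We then pass to a field in which the unwanted real embeddings become non-real.

\begin{theorem}\label{thm:polygon}
Every simple polygon $\Pi$ with algebraic vertices has an equidissection. If $\Pi$ is over the number field $K\subset\R$, then it has an equidissection over an extension of $K$ of degree at most two.
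\end{theorem}
\begin{proof}
Let $\Pi$ have area $1$, and triangulate it by diagonals. Choose a point $z_\tau$ inside each triangle $\tau$, join it to the vertices of $\tau$, and erase the diagonals. This leaves a triangle at each side of $\Pi$ and a quadrilateral around each diagonal. If every $z_\tau$ is the incenter of $\tau$, then all angles of these quadrilaterals are less than $\pi$. The same holds for all nearby choices.

The vector of areas of the pieces is an affine function of the points $z_\tau$, defined over $K$. Moving $z_\tau$ transfers area between any two of the three pieces that meet $\tau$, and the dual graph of the triangulation is connected. So this function maps onto the hyperplane of vectors with sum $1$, and its linear part has a right inverse over $K$. We take points of $K^2$ near the incenters, round the resulting area vector to a nearby rational vector with sum $1$, and correct the points by this right inverse. Now all pieces are over $K$, are strictly convex, and have rational areas.

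By weak approximation there is a positive $\delta\in K$ that is negative under every real embedding of $K$ other than the inclusion. Let $L=K(\sqrt\delta)$. Every real embedding of $L$ fixes $K$, so it fixes each piece. By Lemma~\ref{lem:quad}, each quadrilateral piece has an equidissection over $L$, and its triangles have rational areas. Hence $\Pi$ is tileable over $L$.
\end{proof}

The extension cannot always be avoided. For trapezoids we obtain a complete answer.

\begin{theorem}\label{thm:trapezoid}
Let $a>0$. The trapezoid $T(a)$ has an equidissection if and only if $a$ is algebraic. If $a$ lies in the number field $L\subset\R$, then $T(a)$ has an equidissection over $L$ if and only if $\sigma(a)>0$ for every real embedding $\sigma$ of $L$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:polygon} and the known fact that $T(a)$ has no equidissection for transcendental $a$~\cite{HS,KS}.

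If $\sigma(a)>0$ for all real $\sigma$, then all real conjugates $T(\sigma(a))$ are strictly convex, and Lemma~\ref{lem:quad} applies. Conversely, take an equidissection over $L$ and a real embedding $\sigma$. By Observation~\ref{obs:chain}, $\partial T(\sigma(a))$ is a sum of boundaries of real triangles that all have the same signed area. So its winding numbers all have the same sign or vanish. If $\sigma(a)<0$, however, two sides of $T(\sigma(a))$ cross, and both $1$ and $-1$ occur as winding numbers.
\end{proof}

\section{Conclusions and open problems}

We showed that every simple polygon with algebraic vertices has an equidissection, and we determined the trapezoids that have one and the number fields over which they do. The only obstruction over a given field comes from its real embeddings, and a quadratic extension removes it.

Our proof gives no useful bound on the number of triangles. It would be interesting to find an explicit equidissection of $T(\sqrt2)$, and to know how the smallest number of triangles for $T(a)$ grows with the degree and the height of $a$. For the numbers that they treat, Jepsen and Monsky~\cite{JM} show that a large $n$ occurs as the number of triangles exactly when $n/(1+a)$ is an algebraic integer. Does this hold for all algebraic $a>0$? Finally, some quadrilaterals with a transcendental affine invariant do have equidissections, for example those in which a diagonal halves the area. We do not know how to characterize them.

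\end{document}
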